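\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{c-Ind}
\newcommand{\C}{\mathbf C}\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}
\newcommand{\cO}{\mathcal O}\newcommand{\cW}{\mathcal W}\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}\newcommand{\cK}{\mathcal K}\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}\newcommand{\fZ}{\mathfrak Z}
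\newcommand{\new}{\mathrm{new}}\newcommand{\bi}{\mathbf i}\newcommand{\bj}{\mathbf j}

\title{Integral structures for $\GL_n\times\GL_m$ Rankin--Selberg integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be any finite extension of $\Q_p$, and let $\pi_1,\pi_2$ be irreducible generic representations of $\GL_n(F)$ and $\GL_m(F)$. We show that the Rankin--Selberg integrals of integral data are integral multiples of $L(\pi_1\times\pi_2,s)$, and that over Dedekind coefficient rings they generate exactly this $L$-factor. No prime other than $p$ is inverted. This extends a theorem of Groutides on tempered representations of $\GL_2\times\GL_2$ to all ranks, and turns its inclusion into an equality by allowing all integral Whittaker functions. For $\GL_2\times\GL_2$ we also compute, for every pair, the smaller ideal that comes from translates of new vectors.
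\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Fix a finite extension $F/\Q_p$ with residue field of order $q$, and put $X=q^{-s}$. Let $\pi_1,\pi_2$ be irreducible generic complex representations of $\GL_n(F)$ and $\GL_m(F)$, with $n\ge m\ge1$, and write $\Pi=\pi_1\times\pi_2$. Set
$$\cV=\cS(F^n)\otimes\cW(\pi_1,\psi)\otimes\cW(\pi_2,\psi^{-1}),$$
where the first factor is omitted if $m<n$. The Rankin--Selberg integral is the linear map $Z:\cV\to\C(X)$ given, for $m=n$ and $m<n$ respectively, by
$$\int_{N_n\backslash \GL_n(F)}\phi(e_nh)W_1(h)W_2(h)|\det h|^s\,dh,\qquad
\int_{N_m\backslash \GL_m(F)}W_1(\diag(h,1))W_2(h)|\det h|^{s-\frac{n-m}2}\,dh.$$
By \cite{JPSS83} its image is $L(\Pi,s)\C[X^{\pm1}]$, where $L(\Pi,s)=P(X)^{-1}$ for a polynomial $P$ with $P(0)=1$. For arithmetic purposes one wants to replace $\C$ by a ring $A$ of integers in which only $p$ is inverted.

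Groutides \cite{GroA} studied this for $n=m=2$. Let $W_{\pi_i}^\new$ be the normalized new vector and $K_{\pi_i}$ its level subgroup. He considers the tensors $\phi\otimes g_1W_{\pi_1}^\new\otimes g_2W_{\pi_2}^\new$ for which
\begin{equation}\label{newdata}
\vol\big(\mathrm{Stab}(\phi)\cap g_1K_{\pi_1}g_1^{-1}\cap g_2K_{\pi_2}g_2^{-1}\big)\cdot\phi\quad\text{is $A$-valued.}
\end{equation}
We call these \emph{new vector data}, and write $I_A^\new$ for the $A$-span of $P\cdot Z(\delta)$ over all such $\delta$. His main theorem says that $I_A^\new\subseteq A[X^{\pm1}]$. It assumes that the $\pi_i$ are tempered, that they are dihedral if cuspidal (a restriction only for $p=2$), and that $A$ contains roots of unity whose order grows with the conductors. The proof goes through explicit formulas for the new vectors.

He asks whether $I_A^\new$ is the unit ideal, or at least principal. In the recent sequel \cite{GroB} he shows that it can be proper. He computes it when the untranslated new vectors already give the $L$-factor and in three further families, and bounds it from both sides in the remaining cases.

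In higher rank, integrals of $\ell$-adic Whittaker functions have been studied by Kurinczuk--Matringe \cite{KM17,KM19}, Moss \cite{Moss} and Droschl \cite{Dro}, using a Haar measure that gives a pro-$p$ group volume one. In that setting the $L$-factor can lose poles modulo $\ell$ when $\ell$ divides $|\GL_n(\mathbf F_q)|$.

\subsection{New results}
For a subring $A\subseteq\C$, let $\bar A$ be its integral closure in $\C$. We call $A$ a \emph{coefficient ring} for a generic representation $\pi$ if:
\begin{itemize}
\item $A$ contains $1/p$ and is integrally closed in its fraction field;
\item $\pi$ is isomorphic to all its conjugates under $\Aut(\C/A)$;
\item the central characters of the members of the cuspidal support of $\pi$ take values in $\bar A$.
\end{itemize}
A coefficient ring for $\Pi$ is one for both $\pi_1$ and $\pi_2$. If $m<n$ we also ask that it contain $q^{1/2}$ and $\mu_{p^\infty}$, since Gauss sums occur already for $\GL_2\times\GL_1$.

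In Definition \ref{def:lattice} we define a lattice $\cW_A$ in each Whittaker model. When $\mu_{p^\infty}\subseteq A$ it is simply the set of $A$-valued Whittaker functions. Let $\cV_A\subseteq\cV$ be the span of the pure tensors with $\phi$ $A$-valued and $W_i\in\cW_A$. We apply the volume condition \eqref{newdata} to this whole lattice: $\delta\in\cV$ is an \emph{$A$-integral datum} if
$$\vol(U)\cdot\delta\in\cV_A\quad\text{for some compact open subgroup $U\subseteq\GL_m(F)$ fixing $\delta$.}$$

\begin{theorem}\label{A}
Let $A$ be a coefficient ring for $\Pi$. Then $P\in A[X]$, and
$$Z(\delta)\in L(\Pi,s)A[X^{\pm1}]$$
for every $A$-integral datum $\delta$. Both new vectors lie in $\cW_A$, so for $n=m$ this applies to every new vector datum.
\end{theorem}

There is no condition on $p$ or on the ranks, the representations need not be tempered, and for $n=m$ no roots of unity are adjoined. Remark \ref{rem:old} recovers the theorem of \cite{GroA} for the rings used there. Our main result is the reverse inclusion.

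\begin{theorem}\label{B}
Suppose in addition that $A$ contains a Dedekind domain which is a coefficient ring for $\pi_1$ and $\pi_2$. Then
$$\mathrm{span}_A\{Z(\delta):\delta\text{ is $A$-integral}\}=L(\Pi,s)A[X^{\pm1}].$$
\end{theorem}

The extra hypothesis holds whenever $A$ consists of algebraic numbers, and for $A=\bar\Z_\ell$. Primes dividing $|\GL_n(\mathbf F_q)|$ are allowed, as are all congruences between the representations.

New vector data are not enough for Theorem \ref{B}, and for $n=m=2$ we determine exactly what they give. We label the generic representations of $\GL_2(F)$ as follows: unramified principal series (u), unramified twists of the Steinberg representation (st), ramified twists of these two (u$'$ and st$'$), principal series $\chi_1\times\chi_2$ with exactly one $\chi_i$ ramified (h), principal series with $\chi_1,\chi_2,\chi_1/\chi_2$ all ramified (f), and cuspidal representations (sc).

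\begin{theorem}\label{C}
Let $n=m=2$. Let $A$ be a coefficient ring for $\Pi$ containing $q^{1/2}$ and the values of any characters in the cuspidal supports. Put $\omega=\omega_{\pi_1}\omega_{\pi_2}(\varpi)$. If $P\neq1$ and the unordered pair of types is listed below, then $I_A^\new$ is as shown. In all other cases $I_A^\new=A[X^{\pm1}]$.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
&types&$I_A^\new$\\\hline
1&(st, st)&$(q-1,\ 1-aX)$\\
2&(h, h), $\deg P=2$&$(q-1,\ 1-bX)$\\
3&(sc, sc), (h, f), (h, u$'$), (f, u$'$); (f, f), $\deg P=1$&$(P(X),\ P(qX))$\\
4&(h, st$'$), (f, st$'$)&$(P,\ q^2-1)$\\
5&(st$'$, st$'$), (st$'$, u$'$)&$(P)+(q^2-1)\,(q-1,\ 1-\omega X^2)$\\
6&(f, f), $\deg P=2$&$(P)+(q-1)\,(q-1,\ 1-\omega X^2,\ (1-aX)\mathfrak c)$\\
7&(u$'$, u$'$)&$(P)+(q-1)Q\,(q-1,\ 1-\omega X^2,\ t_1-d_1t_2X)$
\end{tabular}
\end{center}
In row 1, $P=(1-aX)(1-aX/q)$. In rows 2 and 6, $P=(1-aX)(1-bX)$, and in row 2 the root $b$ comes from the two ramified characters. In row 6, $\mathfrak c=\mathfrak c_{\pi_1}+\mathfrak c_{\pi_2}$, where $\mathfrak c_{\chi_1\times\chi_2}$ is the ideal generated by the values of $\chi_1-\chi_2$. In row 7, we write $\pi_1=\chi\pi_1^0$ and $\pi_2=\chi^{-1}\pi_2^0$ with $\pi_i^0$ unramified, $t_i$ and $d_i$ are the sum and product of the Satake parameters of $\pi_i^0$, and
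$$Q=(q+1)(1+q\omega X^2)-qt_1t_2X.$$
\end{theorem}

Under the hypotheses of \cite{GroA}, rows 1 and 2, the cuspidal case and the unlisted cases are in \cite[Theorem D]{GroB}. The other entries replace the bounds given there by equalities. Corollary \ref{cor:principal} says exactly when the ideal is principal.

\begin{theorem}\label{D}
Let $f_1,f_2$ be cuspidal newforms of even weights, and let $E=\Q(f_1,f_2)$. For every prime $p$, Theorems \ref{A} and \ref{B} hold for $\pi_{f_1,p}\times\pi_{f_2,p}$ with $A=\cO_E[1/p]$. In particular, given $\Z$-valued new vector data $\delta_p$ at a finite set $S$ of primes,
$$\prod_{p\in S}\frac{Z(\delta_p)}{L(\pi_{f_1,p}\times\pi_{f_2,p},s)}\in\cO_E[S^{-1}][p^{\pm s}:p\in S].$$
\end{theorem}

Up to sign, this product is the polynomial $\Phi$ of \cite[Theorem 5.2.2]{GroA}. So the Galois closure, the roots of unity and the hypothesis at $2$ can all be removed from that theorem.

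Theorem \ref{A} follows from a double coset expansion and the integral Kirillov model of Matringe--Moss \cite{MM}. For Theorem \ref{B} we start with a compactly supported Whittaker function on $\GL_m(F)$ and divide it by an element of the Bernstein centre of a Levi subgroup which interpolates $P$. We show that the quotient is integral and comes from $\pi_1$. The idea of constructing a vector by prescribing its integrals goes back to \cite{JPSS81}. The $K$-types we use are those of Schneider--Zink \cite{SZ}. Our Levi subgroup is given by the conjugate of the partition attached to $\pi_2$, which also appears in Karameris's work on complex parahoric-fixed vectors \cite{Kar}.

\subsection{Future remarks}
The Asai analogue of Theorem \ref{A}, expected in \cite{GroA}, holds by the same proof (Remark \ref{rem:asai}). We do not prove Asai analogues of Theorems \ref{B} and \ref{C}, and we do not know whether Theorem \ref{B} needs the Dedekind hypothesis. It would be interesting to use Theorem \ref{B} to remove the denominators from the primitive Euler systems of \cite{GroB}. This requires comparing $\cW_A$ with the lattices coming from \'etale cohomology, which we do not attempt.

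\section{Preliminaries}
Let $\cO$, $\varpi$ and $v$ be the ring of integers, a uniformizer and the valuation of $F$, and let $\psi$ have conductor $\cO$. Write $G_n=\GL_n(F)$, let $N_n$ be its upper unipotent subgroup, and let $P_n$ be the stabilizer of $e_n=(0,\dots,0,1)$. Haar measures give volume one to groups of $\cO$-points. Put $\nu=|\det|$ and $\xi_z=z^{v\circ\det}$ for $z\in\C^\times$. Parabolic induction and Jacquet functors are normalized, and generic representations are irreducible. If $\pi$ has conductor $c$, then $K_\pi$ is the group of $k\in\GL_n(\cO)$ with $e_nk\equiv e_n\bmod\varpi^c$, and $W_\pi^\new$ is the unique $K_\pi$-fixed Whittaker function with value $1$ at the identity.

\subsection{Local factors}
For cuspidal $\rho$, let $\Delta(\rho,k)$ be the essentially square-integrable representation with cuspidal support $\rho,\nu^{-1}\rho,\dots,\nu^{1-k}\rho$. We call it a segment with \emph{top} $\rho$. Every generic representation is a product of segments \cite{Zel}.

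We use the following from \cite[\S\S3, 8, 9]{JPSS83}. Let $t(\rho)$ be the number of unramified self-twists of $\rho$. Then
\begin{equation}\label{cuspL}
L(\rho\times(\rho\xi_z)^\vee,s)^{-1}=1-(X/z)^{t(\rho)},
\end{equation}
and all other cuspidal pairs have trivial $L$-factor. If $\pi_1=\prod_a\Delta(\rho_a,k_a)$ and $\pi_2=\prod_b\Delta(\rho'_b,l_b)$, then
\begin{equation}\label{Lformula}
L(\Pi,s)=\prod_{a,b}\ \prod_{j=1}^{\min(k_a,l_b)}L(\rho_a\times\nu^{1-j}\rho_b',s).
\end{equation}
The $\gamma$-factor is the product of the $\gamma$-factors of all pairs from the two cuspidal supports.

\subsection{Integral Whittaker functions}
Let $\mathcal E$ be the $\Z[1/p]$-span of the functions $u\mapsto\zeta^u$ on $\Z_p^\times$, for $\zeta\in\mu_{p^\infty}$. Evaluation at $1$ identifies this ring with $\Z[1/p,\mu_{p^\infty}]$. Fix a $\Z[1/p]$-basis of $\mathcal E$ containing the constant function $1$. The discriminant of $\Z[\mu_{p^k}]$ is a unit in $\Z[1/p]$. Hence this is also an $A$-basis of the locally constant $A$-valued functions on $\Z_p^\times$, for any ring $A\supseteq\Z[1/p,\mu_{p^\infty}]$. Put $\mathbf t_u=\diag(u^{n-1},\dots,u,1)\in P_n$.

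\begin{defn}\label{def:lattice}
The \emph{coordinates} of a Whittaker function $W$ at $g\in G_n$ are the coefficients of $u\mapsto W(\mathbf t_ug)$ in this basis. For a $\Z[1/p]$-algebra $A\subseteq\C$, let $\cW_A(\pi,\psi^{\pm1})$ be the set of $W\in\cW(\pi,\psi^{\pm1})$ all of whose coordinates lie in $A$.
\end{defn}

This is an $A[G_n]$-module. If $\mu_{p^\infty}\subseteq A$, the coordinates and the values of any $W$ generate the same $A$-module.

\section{Integrality of the zeta-integral}

\subsection{The Whittaker lattice}
We use the following theorem of Matringe--Moss \cite[\S1]{MM}. Let $\ell\ne p$, and let $W$ be a Whittaker function of an integral generic $\bar\Q_\ell$-representation of $G_n$. If $W$ is $\bar\Z_\ell$-valued on $P_n$, then it is $\bar\Z_\ell$-valued on $G_n$. Recall also that an irreducible representation is integral when the central characters in its cuspidal support are \cite[II.4]{Vig}.

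\begin{prop}\label{lattice}
Let $A$ be a coefficient ring for $\pi$, and let $W\in\cW(\pi,\psi)$.
\begin{enumerate}
\item If $W$ is $\bar A$-valued on $P_n$, then it is $\bar A$-valued.
\item $W_\pi^\new\in\cW_A$.
\item If $A$ is Noetherian, the coordinates of $W$ generate a finitely generated $A$-module.
\item If $A$ is Dedekind and $A\subseteq A'\subseteq\C$, then $\cW_{A'}=\cW_A\otimes_AA'$.
\end{enumerate}
\end{prop}

\begin{proof}
We first prove (1) assuming that the values of $W|_{P_n}$ are integral over a finitely generated $\Z[1/p]$-algebra $A_1\subseteq\bar A$. Enlarge $A_1$ so that the same holds for the central characters in the cuspidal support. Suppose that $x=W(g)$ is not integral over $A_1$. Then $x^{-1}$ lies in a maximal ideal $\mathfrak m$ of $A_1[x^{-1}]$, of some residue characteristic $\ell\neq p$. This ring is flat over $\Z$, so its homomorphisms to $\bar\Z_\ell$ sending $\mathfrak m$ into the maximal ideal form a nonempty $\ell$-adically open set of $\bar\Q_\ell$-points. By Baire's theorem, applied near a smooth point over a finite extension of $\Q_\ell$, one of them is injective. It extends to an isomorphism $\C\simeq\bar\Q_\ell$, under which $W$ contradicts the theorem of Matringe--Moss.

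(2) By \cite{Mat,Miy}, each nonzero value of $W_\pi^\new$ on $P_n$ is the product of a value of $\psi$, a power of $q^{1/2}$, and a Schur polynomial in the inverse roots of $L(\pi,s)^{-1}$. The case just proved therefore applies, and the coordinates of $W_\pi^\new$ lie in $\bar A$. Let $\sigma\in\Aut(\C/A)$ act on $\mu_{p^\infty}$ through $c\in\Z_p^\times$. Uniqueness of the normalized new vector gives $\sigma(W_\pi^\new(g))=W_\pi^\new(\mathbf t_cg)$. Every $\varepsilon\in\mathcal E$ likewise satisfies $\sigma(\varepsilon(u))=\varepsilon(cu)$. So the coordinates are fixed by $\Aut(\C/A)$, and they lie in $\bar A\cap\mathrm{Frac}(A)=A$.

(3), (4) Let $K$ be an open pro-$p$ subgroup. Averaging translates of $W_\pi^\new$ over $K$ shows that the finite-dimensional space $V=\cW(\pi,\psi)^K$ has a basis inside $\cW_A$. The coordinates are linear forms spanning $V^*$. The $A$-module $Y$ that they generate lies in the $A$-span of the dual basis. It is thus finitely generated if $A$ is Noetherian, which gives (3). If $A$ is Dedekind, $Y$ is projective of rank $\dim V$, and $\cW_{A'}^K=\Hom_A(Y,A')$. This gives (4).

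It remains to remove the assumption in (1). Write the cuspidal support as $\{\rho_i\xi_{z_i}\}$, where the $\rho_i$ have central characters of finite order and are defined over a number field $E\ni q^{1/2}$. The normalization of $\cO_E[1/p][z_i^{\pm1}]$ is a finitely generated coefficient ring inside $\bar A$. By (3), the coordinates of $W$ at points of $P_n$ generate a finite module over it. They lie in $\bar A$, so the assumption always holds.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Write $\delta=\vol(U)^{-1}y$ with $y\in\cV_A^U$. Write the integrand of $Z(y)$ as $\varphi(h)|\det h|^s$, so that $\varphi$ is a function on $N_m\backslash G_m/U$. Then
\begin{equation}\label{expansion}
Z(\delta)=\sum_{h\in N_m\backslash G_m/U}\frac{\varphi(h)}{\vol(N_m\cap hUh^{-1})}\,X^{v(\det h)}.
\end{equation}
By the usual support property of Whittaker functions, this is a Laurent series and each coefficient is a finite sum. Compact subgroups of $N_m$ are pro-$p$, so the denominators are powers of $p$.

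If $m<n$, then $\varphi$ is $A$-valued, and so $Z(\delta)\in A((X))$. If $m=n$, the integral is unchanged when $\varphi(h)$ is replaced by $\varphi(\mathbf t_uh)$. For fixed $h$, the function $u\mapsto\varphi(\mathbf t_uh)$ lies in the ring $\mathcal E\otimes A$. Hence each coefficient of \eqref{expansion}, viewed as a constant function of $u$, lies in $\mathcal E\otimes A$. Since $1$ belongs to our basis, we again get $Z(\delta)\in A((X))$.

By Proposition \ref{lattice}(2), integral data span $\cV$ over $\C$. Thus $P^{-1}\C[X^{\pm1}]$ is stable under $\Aut(\C/A)$, and this group fixes $P$. By \eqref{cuspL} and \eqref{Lformula} we have $P\in\bar A[X]$, so $P\in A[X]$. Finally,
$$P\cdot Z(\delta)\in A((X))\cap\C[X^{\pm1}]=A[X^{\pm1}].\qquad\qed$$

\begin{rem}\label{rem:asai}
Let $F'/F$ be quadratic, and let $\pi$ be a generic representation of $\GL_n(F')$ with coefficient ring $A$. Use an additive character of $F'$ that is trivial on $F$ and has conductor $\cO_{F'}$. The proof above applies unchanged to Flicker's integral $\int_{N_n\backslash G_n}\phi(e_nh)W(h)|\det h|^sdh$. In place of \eqref{Lformula} one uses the fact that each pole satisfies $\eta(\varpi)X^r=1$, where $\eta$ is the central character of a constituent, on $\GL_r(F')$, of a derivative of $\pi$. So integral data give elements of $L(\pi,\mathrm{As},s)A[X^{\pm1}]$.
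\end{rem}

\section{Attaining the $L$-factor}

\subsection{Restriction to $G_m$}
Let $\pi$ be a generic representation of $G_n$. Put $\cW^m(\pi)=\cW(\pi,\psi)$ for $m<n$, and $\cW^n(\pi)=\cS(F^n)\otimes\cW(\pi,\psi)$. Write $\cW^m_A(\pi)$ for the evident lattice. The \emph{restriction} of $W$, or of $\phi\otimes W$, is the function on $G_m$ given by
$$h\mapsto|\det h|^{-\frac{n-m}2}W(\diag(h,1)),\qquad\text{respectively}\qquad h\mapsto\phi(e_nh)W(h).$$
Let $\cK_m(\pi)$ be the space of restrictions. It is a $P_{m+1}$-module: $G_m$ acts by translation, and $x\in F^m$ acts by multiplication by $\psi(e_mhx)$. In particular it is stable under multiplication by Schwartz functions of $e_mh$. It contains $\cG_m=\ind_{N_m}^{G_m}\psi$, and $W$ is determined by $W|_{P_n}$ \cite{BZ}.

\begin{lem}\label{section}
On any finite-dimensional $\GL_m(\cO)$-stable subspace of $\cK_m(\pi)$, restriction has a $\GL_m(\cO)$-equivariant linear section. For every coefficient ring $A$ of $\pi$, this section sends $\bar A$-valued functions into $\cW^m_{\bar A}(\pi)$.
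\end{lem}

\begin{proof}
Let $m=n$. View an element of $\cW^n(\pi)$ as a locally constant family $(W_x)_{x\in F^n}$, with restriction $f$. If $x=e_ng$, then $W_x(hg)=f(hg)$ for all $h\in P_n$. So $f$ determines $W_x$ for $x\neq0$, and hence for all $x$. If $f$ is $\bar A$-valued, so is each $W_x$, by Proposition \ref{lattice}(1).

Let $m<n$ and $f\in\cK_m(\pi)$. For $e\geq1$, define a function on $G_{m+1}$ by
$$f^{[e]}\left(\begin{pmatrix}h&y\\0&1\end{pmatrix}\begin{pmatrix}1&0\\x&x'\end{pmatrix}\right)=\psi(y_m)|\det h|^{1/2}f(h)\quad\text{if }(x,x')\equiv e_{m+1}\bmod\varpi^e,$$
and by zero elsewhere. We have $f=\nu^{-1/2}f'|_{G_m}$ for some $f'\in\cK_{m+1}(\pi)$. For large $e$, the function $f^{[e]}$ is the product of $f'$ with a Schwartz function of the last row, so it lies in $\cK_{m+1}(\pi)$. The map $f\mapsto f^{[e]}$ is linear and $\GL_m(\cO)$-equivariant, and it preserves integrality. Iterate it up to $G_n$, apply the first case, and take $W_{e_n}$.
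\end{proof}

\begin{lem}\label{special}
Let $\pi=\prod_{a=1}^r\Delta(\rho_a,k_a)$ be generic, and put $\pi_z=\prod_a\Delta(\rho_a\xi_{z_a},k_a)$ for $z\in(\C^\times)^r$. Let $f_z$ be functions on $G_m$ whose values are Laurent polynomials in $z$. Suppose that $f_z\in\cK_m(\pi_z)$ outside a countable union of hypersurfaces. Then on a Zariski neighbourhood of $z=1$, $f_z$ is the restriction of an element of $\cW^m(\pi_z)$ whose values are regular in $z$.
\end{lem}

\begin{proof}
Realize all the $\pi_z$ on one space $V$ of countable dimension, in such a way that the Jacquet integrals are Laurent polynomials in $z$ \cite[\S3]{CPS}. They give maps $\iota_z$ from $\cS(F^n)\otimes V$ to functions on $G_n$, and $\iota_1$ is injective.

For each good $z$, some iterated extension $f_z'$ of $f_z$ to $G_n$, as in the last proof, lies in $\iota_z(Y)$, where $Y$ is spanned by finitely many vectors of a fixed basis. There are countably many choices of $Y$ and of the levels $e$, so one choice works on a Zariski dense set. Choose $\dim Y$ points of $G_n$ at which evaluation is injective on $\iota_1(Y)$. Cramer's rule gives a rational function $y(z)\in Y$, regular at $1$, with $\iota_z(y(z))=f'_z$ on a dense set. The equality then holds wherever $y$ is regular.
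\end{proof}

\begin{rem}\label{rem:old}
The rings $A$ in \cite[Theorem 4.2.1]{GroA} need not be integrally closed. They contain the coefficients of $P$, so the proof of Theorem \ref{A} applies once we know that $W^\new_{\pi_i}\in\cW_A$. Let $A_1\subseteq A$ be the cyclotomic ring in that theorem. For unramified $\pi_i$, use Shintani's formula and the Iwasawa decomposition. A special or cuspidal $\pi_i$ is an $A$-valued unramified twist of a representation with coefficient ring $A_1$. A ramified principal series is $\chi_1\xi_{z_1}\times\chi_2\xi_{z_2}$, with $\chi_j$ $A_1$-valued and $z_j\in A^\times$. By Lemma \ref{special}, the coordinates of its new vector are regular functions of $z$ near that point. They lie in $A_1[z_1^{\pm1},z_2^{\pm1}]$ for algebraically independent $z_j$, by Proposition \ref{lattice}(2), and we may specialize.
\end{rem}

\subsection{Dividing by elements of the Bernstein centre}
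We regard elements of the Bernstein centre as functions of the cuspidal support. Their action commutes with parabolic induction and Jacquet functors in the corresponding way \cite{Ber}. Say that $b$ has \emph{degree} $d$ if $b(\sigma\xi_z)=z^{-d}b(\sigma)$.

The space $\cG_m$ is graded by $v\circ\det$. Multiplication by $\xi_z$ is an isomorphism $\cG_m\otimes\xi_z\to\cG_m$, so an element of degree $d$ raises the grading by $d$. The same holds for the centre of a Levi subgroup acting on a Jacquet module of $\cG_m$.

Let $\widehat\cG_m$ be the space of sums $f=\sum_{d\ge d_0}f_d$ that are fixed by an open subgroup, where $f_d\in\cG_m$ has degree $d$. It contains every $\cK_m(\pi)$. For generic $\sigma$ and $W'\in\cW(\sigma^\vee,\psi^{-1})$, put $\langle f,W'\rangle=\sum_dX^d\int_{N_m\backslash G_m}f_dW'$. On $\cK_m(\pi)$ this is the Rankin--Selberg integral. For $b$ in the centre of $G_m$ we have
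\begin{equation}\label{centre}
\langle bf,W'\rangle=b(\sigma\nu^{-s})\langle f,W'\rangle.
\end{equation}

For cuspidal $\rho$, define an element of the centre of any $G_m$ by
$$D_\rho(\sigma)=\prod_{\eta}L(\rho\times\eta^\vee,0)^{-1},$$
where $\eta$ runs over the cuspidal support of $\sigma$, with multiplicity. By \eqref{cuspL}, it vanishes exactly when $\rho$ is in that support. It equals $1$ plus terms of positive degree, so it is invertible on $\widehat\cG_m$ by a geometric series.

Say that $\rho_1,\dots,\rho_r$ are in \emph{general position} if $\rho_a\not\simeq\nu^i\rho_{a'}$ for all $a\ne a'$ and $i\in\Z$. In that case $\pi[\bj]=\prod_a\Delta(\rho_a,j_a)$ is generic for every $\bj\in\Z_{\geq0}^r$. Let $|\bj|$ be the size of its group.

\begin{lem}\label{kirillov}
Let the $\rho_a$ be in general position, and let $|\bj|\ge m$.
\begin{enumerate}
\item The $P_{m+1}$-module $\cK_m(\pi[\bj])$ has finite length and is multiplicity free. Its composition factors are indexed by the $\bi\le\bj$ with $|\bi|\le m$. Each depends only on $\bi$, and restricts to $G_m$ as $\pi[\bi]\times\cG_{m-|\bi|}$.
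\item If $\bj\le\bj'$, then $\cK_m(\pi[\bj])\subseteq\cK_m(\pi[\bj'])$.
\item If $j_a\ge2m+1$ for all $a$ in a set $S$, and $D_S=\prod_{a\in S}D_{\rho_a}$, then $D_S^{-1}\cG_m\subseteq\cK_m(\pi[\bj])$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is the Bernstein--Zelevinsky filtration \cite{BZ}, read in the Kirillov model as in \cite[\S1]{CPS}. In detail, the functions in $\cK_m(\pi)$ that vanish for $e_mh$ near $0$ form the module $\Phi^+\cK_{m-1}(\pi)$, where $\cK_0=\C$. The quotient, which is the space of germs at $e_mh=0$, is the derivative of $\pi$ living on $G_m$. For $\pi[\bj]$ this derivative is the sum of the $\pi[\bi]$ with $\bi\le\bj$ and $|\bi|=m$ \cite[\S9]{Zel}. The sum is direct because their cuspidal supports differ.

(2) We follow \cite[\S1]{CPS}. By restriction we may take $m=|\bj|$. Suppose that the germ of $f\in\cK_m(\pi[\bj'])$ lies in the summand $\pi[\bj]$, which has central character $\eta$. Then $f(\varpi h)=\eta(\varpi)f(h)$ for small $e_mh$. So the germ extends uniquely to a Whittaker function on $G_m$ with central character $\eta$. This extension is equivariant and injective, hence has image $\cW(\pi[\bj],\psi)$. Thus for each $W$ in this model, $\cK_m(\pi[\bj'])$ contains $\phi(e_mh)W(h)$ when $\phi$ is supported near $0$. Central translation gives all $\phi$.

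(3) We may assume that $S$ is nonempty. For $m<l\le2m+1$, let $\pi'=\prod_{a\in S}\Delta(\rho_a,l)$, a representation of some $G_{n'}$ with $n'>m$. In the functional equation \cite[(2.7)]{JPSS83}, the dual integral involves only the restriction to $P_{n'}$ of a Whittaker function of $\pi'^\vee$. We may take this restriction to be any element of $\ind_{N_{n'}}^{P_{n'}}\psi^{-1}$. Hence for every $f_0\in\cG_m$ there is $f\in\cK_m(\pi')$ with
$$\omega_\sigma(-1)^{n'-1}\gamma(\pi'\times\sigma^\vee,s,\psi)\,\langle f,W'\rangle=\langle f_0,W'\rangle$$
for all generic $\sigma$ and all $W'$.

By \eqref{cuspL}, the function $\sigma\mapsto\gamma(\rho\times\sigma^\vee,0,\psi)$ is a unit of the centre times $D_\rho/D_{\nu^{-1}\rho}$. The product over a segment telescopes. So the factor on the left is $(uD_S/D_{S,l})(\sigma\nu^{-s})$, where $u$ is a unit and $D_{S,l}=\prod_{a\in S}D_{\nu^{-l}\rho_a}$. An element of $\cG_m$ orthogonal to all such $W'$ is zero \cite[\S3]{JPSS81}. Applying this in each degree and using \eqref{centre}, we get $uD_Sf=D_{S,l}f_0$. Therefore, by (2),
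$$D_S^{-1}D_{S,l}\,\cG_m\subseteq\cK_m(\pi')\subseteq\cK_m(\pi[\bj]).$$
A cuspidal support for $G_m$ has at most $m$ members, so the $m+1$ elements $D_{S,l}$ have no common zero. They therefore generate the unit ideal, which proves (3).
\end{proof}

\subsection{An integral $K$-type}
Put $B_0=\bar\Z[1/p]$. Let $\rho$ be a cuspidal representation of $G_d$ with central character of finite order. Let $t=t(\rho)$, $k\geq1$, $G=G_{dk}$ and $K=\GL_{dk}(\cO)$. The centre of the Bernstein component of $\rho^{\times k}$ is $\C[x_1^{\pm1},\dots,x_k^{\pm1}]^{S_k}$, where $x_i=z_i^t$ at $\rho\xi_{z_1}\times\dots\times\rho\xi_{z_k}$.

\begin{lem}\label{type}
There is a finite-dimensional smooth representation $\tau$ of $K$, with a stable free $B_0$-lattice $\tau_{B_0}$, such that:
\begin{enumerate}
\item $\tau$ occurs in a product of segments if and only if every segment is an unramified twist of $\rho$ itself;
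\item the subring $B_0[x_1^{\pm1},\dots,x_k^{\pm1}]^{S_k}$ of the centre preserves $\ind_K^G\tau_{B_0}$.
\end{enumerate}
\end{lem}

Here and below, ``$\tau$ occurs in $V$'' means that $\Hom_K(\tau,V)\ne0$.

\begin{proof}
We recall what is needed from \cite[\S\S5.6, 6.2, 7.2, 7.6, 7.7]{BK93} and \cite[\S1]{BK99}. The representation $\rho$ is compactly induced from a representation $\tilde\lambda_0$ of a group $\varpi_0^\Z\ltimes J_0$, where $J_0$ is compact open and $\lambda_0=\tilde\lambda_0|_{J_0}$ is irreducible. The pair $(J_0^k,\lambda_0^{\otimes k})$ has a $G$-cover $(J',\lambda)$, which is a type for our component. The group $J'$ is the product of $J_0^k$ and a normal pro-$p$ subgroup. It lies, together with the block permutation matrices $S_k$, in a compact subgroup, which after conjugation we take to be $K$.

The Hecke algebra of $\lambda$ is the affine Hecke algebra of $\widetilde W=S_k\ltimes(\varpi_0^\Z)^k$ with parameter $q^t$, and $T_w$ is supported on $J'wJ'$. This identification respects parabolic induction. Segments correspond to characters with $T_s=-1$ for the simple reflections $s$. Symmetric polynomials in the Bernstein elements $\theta_i$ act as the same polynomials in $cx_i^{\pm1}$, for a fixed constant $c$ and a fixed sign.

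Since $\tilde\lambda_0$ has finite image, it preserves a free $B_0$-lattice. Its tensor power $\lambda_{B_0}$ is stable under $J'$ and under the natural action of $\widetilde W$. By Schur's lemma for $J_0^k$, we have $T_w=c_w\varphi_w$ for a scalar $c_w$, where the value of $\varphi_w$ at $w$ is this natural action. So $\varphi_w$ preserves $Y=\ind_{J'}^G\lambda_{B_0}$. The value of $\varphi_w*\varphi_{w^{-1}}$ at $1$ is $[J'wJ':J']$. This is a power of $p$, because $w$ normalizes $J_0^k$.

For a simple reflection $s$, the quadratic relation now gives $c_s^2\in p^\Z$. Hence $T_s^{\pm1}$ preserves $Y$. Let $\zeta$ generate the elements of length zero. Then $\varphi_\zeta*\varphi_{\zeta^{-1}}$ is a scalar, hence a power of $p$, and $\varphi_\zeta$ is an automorphism of $Y$. Rescaling $T_\zeta$ only changes $c$, so we may take $T_\zeta=\varphi_\zeta$. All the $\theta_i^{\pm1}$ then preserve $Y$. The central element $\varpi\in G$ acts on $Y$ as a root of unity times $(x_1\cdots x_k)^{d/t}$. Comparing it with $\theta_1\cdots\theta_k$ shows that a power of $c$ is an automorphism of $Y$. Thus $c\in B_0^\times$, and the ring in (2) preserves $Y$.

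Following \cite{SZ}, let $\tau\subseteq\mathrm{Ind}_{J'}^K\lambda$ be the subspace on which $T_s=q^t$ for all simple $s\in S_k$. Put $\tau_{B_0}=\tau\cap Y$; it is free because $B_0$ is a B\'ezout domain. Then $\ind_K^G\tau_{B_0}=Y\cap\ind_K^G\tau$. The centre preserves every subrepresentation, so (2) follows.

Over the finite Hecke algebra, the module of a product of segments in our component is induced from the sign character of the parabolic subalgebra given by their lengths. It contains the character $T_s\mapsto q^t$ exactly when all the lengths are one. This proves (1).
\end{proof}

\subsection{The test datum}
Write $\pi_1=\prod_a\Delta(\rho_a,k_a)$ and $\pi_2=\prod_b\Delta(\rho_b',l_b)$, and let $B=\bar A$ for a coefficient ring $A$ of $\Pi$. The $j$th member from the bottom of the $b$th segment of $\sigma=\pi_2^\vee$ is $\eta_{b,j}=\nu^{j-1}\rho_b'^\vee$.

Partition the $\eta_{b,j}$ into \emph{blocks} $\beta$, putting two in the same block when they have the same index $j$ and the same inertial class. Write $j(\beta)$ for this index, and order the blocks so that $j(\beta)$ is non-increasing. They define a standard Levi subgroup $M=\prod_\beta G_{m_\beta}$ of $G_m$, and a cuspidal support $\mathbf x$ for $M$.

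Let $\tau$ be the tensor product, over the blocks, of the representations in Lemma \ref{type}. It is a representation of $K_M=M(\cO)$ with a free lattice $\tau_B$. Let $\fZ$ be the centre of the component of $\mathbf x$, and let $\fZ_B\subseteq\fZ$ be the $B$-algebra generated by the rings in Lemma \ref{type}(2). If $r$ is the Jacquet functor of the upper parabolic with Levi $M$, then
$$\cF(V)=\Hom_{K_M}(\tau,rV)$$
is an exact functor from smooth $G_m$-representations to $\fZ$-modules. The element $D_{\rho_a}$ of the centre of $G_m$ acts on $\cF(V)$ as $C_aE_a$. Here $C_a\in\fZ$ is the product of the elements $D_{\rho_a}$ of the factors $G_{m_\beta}$ with $j(\beta)\le k_a$, and $E_a$ is the product over the other factors. By \eqref{cuspL}, the homogeneous components of $C_a$ and $E_a$ lie in $\fZ_B$. Put $C=\prod_aC_a$, $E=\prod_aE_a$ and $D=\prod_aD_{\rho_a}$. Formula \eqref{Lformula} says precisely that
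\begin{equation}\label{CisP}
C(\mathbf x\nu^{-s})=P(X).
\end{equation}

Choose a pro-$p$ principal congruence subgroup $K'$ of $\GL_m(\cO)$ such that $\tau$ is trivial on $K'\cap M$, and inflate $\tau$ to $J=K_MK'$. We use the stabilization theorem over $\Z[1/p]$ (\cite{Dat}, \cite[\S4]{DHKM}). Let $T$ be the Hecke operator at level $K'$ of a strictly positive central element of $M$. For every smooth $\Z[1/p][G_m]$-module $V$, the theorem splits $V^{K'}$ into a part on which $T$ is nilpotent and a part on which $T$ is bijective, and the second part maps isomorphically onto the $(K'\cap M)$-invariants of the Jacquet module.

This splitting is functorial, commutes with $K_M$, and is unchanged by unramified twists. It identifies $\cF(V)$ with a functorial direct summand of $\Hom_J(\tau,V)$. Let $\mathrm{pr}$ be the projection onto it. For $V=\cG_m$ the projection respects the grading. Since $D$ is bijective on $\widehat\cG_m$, each $C_a$ is bijective on $\cF(\widehat\cG_m)$, and $C^{-1}=D^{-1}E$ there.

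\begin{prop}\label{key}
Let $f_0\in\Hom_J(\tau,\cG_m)$, and put $f=C^{-1}\mathrm{pr}(f_0)\in\Hom_J(\tau,\widehat\cG_m)$.
\begin{enumerate}
\item If $f_0(\tau_B)$ consists of $B$-valued functions, then so does $f(\tau_B)$.
\item The image of $f$ lies in $\cK_m(\pi_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\cG_B\subseteq\cG_m$ consist of the $B$-valued functions. Stabilization for $\cG_B$ shows that $\mathrm{pr}$ preserves $\Hom_J(\tau_B,\cG_B)$, with image $\Hom_M(\ind_{K_M}^M\tau_B,r\cG_B)$. By Lemma \ref{type}(2), this image is stable under $\fZ_B$. Each homogeneous term of the series for $D^{-1}$ acts on it through $\fZ_B$. So $f=D^{-1}E\,\mathrm{pr}(f_0)$ is a locally finite sum of integral elements.

(2) Twisting each $\rho_a$ by $\xi_{z_a}$ does not change $M$, $\tau$ or $f_0$, and the values of $f$ are polynomials in $z$. By Lemma \ref{special}, we may therefore assume that the $\rho_a$ are in general position.

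Fix $l\geq2m+1$ larger than all the $k_a$. Let $\cK=\cK_m(\pi[l,\dots,l])$, and let $\cK^a\subseteq\cK$ be the space obtained on replacing the $a$th entry $l$ by $k_a$. By Lemma \ref{kirillov}(1) and (2), comparison of composition factors gives
$$\textstyle\bigcap_a\cK^a=\cK_m(\pi_1).$$
By Lemma \ref{kirillov}(3), we have $f\in\cF(\cK)$ and
$$C_af=\prod_{a'\ne a}D_{\rho_{a'}}^{-1}E_{a'}\,\mathrm{pr}(f_0)\in\cF(\cK^a).$$
It thus suffices to show that $C_a$ is injective on $\cF(\cK/\cK^a)$. By exactness and Lemma \ref{kirillov}(1), it is enough to show this on $\cF(\pi[\bi]\times\cG_{m'})$ whenever $i_a>k_a$ and $m'=m-|\bi|$.

The geometric lemma \cite{BZ} gives a finite filtration of $r(\pi[\bi]\times\cG_{m'})$. To obtain a graded piece, cut each segment into consecutive, possibly empty, parts and distribute them among the blocks, with higher parts in earlier blocks \cite[\S9]{Zel}. Then fill the remaining room with a Jacquet module $V'$ of $\cG_{m'}$, and induce to $M$.

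Suppose that $\tau$ occurs in such a piece. It then still occurs when $V'$ is replaced by a suitable irreducible subquotient, and hence when $V'$ is replaced by a representation induced from cuspidals. By Lemma \ref{type}(1), every nonempty part is cuspidal and has the inertial class of its block. So the $i_a$ members of the $a$th segment lie in blocks whose indices increase strictly from bottom to top. In particular, its top $\rho_a$ lies in a block with $j(\beta)\ge i_a>k_a$. By general position, no other part is isomorphic to $\rho_a$.

It follows that the action of $C_a$ on this piece is induced from an operator $c\cdot C'$ on $V'$. Here $c$ is the product of the values of $D_{\rho_a}$ on the parts placed in blocks with $j(\beta)\le k_a$, so $c\neq0$. The operator $C'$ is $1$ plus terms raising the grading of $V'$, so it is injective. Since induction is exact, $C_a$ is injective on the piece.
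\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Translating a datum by $G_m$ multiplies its integral by a unit times an arbitrary power of $X$. So by Theorem \ref{A}, the elements $P\cdot Z(\delta)$ span an ideal $I_A$ of $A[X^{\pm1}]$. We must show that $1\in I_A$.

Let $A_0$ be the given Dedekind ring. Replacing $A$ by $A\cap\bar A_0$, we may assume that $B=\bar A_0$. Then $A$ and $B$ are directed unions of Dedekind domains. Hence $B$ is faithfully flat over $A$, and nonzero finitely generated fractional ideals of $B$ are invertible. By Proposition \ref{lattice}(4) and flatness, $\cV_B^U=\cV_A^U\otimes_AB$ for every $U$. Thus $I_B=I_A\otimes_AB$, and it suffices to treat $B$.

The geometric lemma for $\sigma$ has a piece which places each $\eta_{b,j}$ in its own block. By Lemma \ref{type}(1), $\tau$ occurs in it. So the finite-dimensional $\fZ$-module $\cF(\sigma)$ carries a nonzero linear form with eigencharacter $\mathbf x$. Its composite with $\mathrm{pr}$ is given by pairing with some nonzero $w\in\Hom_J(\tau^\vee,\cW(\pi_2,\psi^{-1}))$. Choose dual bases $\epsilon_i$ and $\epsilon_i^*$ of $\tau_B$ and $\tau_B^\vee$, and set
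$$\Lambda(f)=\vol(J)^{-1}\sum_i\langle f(\epsilon_i),w(\epsilon_i^*)\rangle,\qquad f\in\Hom_J(\tau,\widehat\cG_m).$$
We then have
\begin{equation}\label{eigen}
\Lambda(b\,\mathrm{pr}(f_0))=b(\mathbf x\nu^{-s})\,\Lambda(f_0)\qquad(b\in\fZ_B,\ f_0\in\Hom_J(\tau_B,\cG_B)).
\end{equation}
Indeed, this holds at $X=1$ by construction, and in general by homogeneity. By Proposition \ref{lattice}(4), these linear conditions on $w$ are defined over $\mathrm{Frac}(B)$. We may therefore choose $w\neq0$ such that the values $w(\epsilon^*)(g)$, for $\epsilon^*\in\tau_B^\vee$ and $g\in G_m$, lie in $\mathrm{Frac}(B)$. By Proposition \ref{lattice}(3) for $A_0$, they generate a finitely generated, hence invertible, fractional ideal $\mathfrak a$.

Fix $\epsilon^*$ and $g$. Let $\epsilon'$ be the projection of $\epsilon^*$ to the eigenspace of $J\cap g^{-1}N_mg$ for the character $k\mapsto\psi(gkg^{-1})^{-1}$. This group is pro-$p$, so $\epsilon'\in\tau_B^\vee$. Also $w(\epsilon')(g)=w(\epsilon^*)(g)$. Define $f_0\in\Hom_J(\tau_B,\cG_B)$, supported on $N_mgJ$, by $f_0(\epsilon)(ugk)=\psi(u)\epsilon'(k\epsilon)$. As in \eqref{expansion},
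$$\Lambda(f_0)=\vol(N_m\cap gJg^{-1})^{-1}\,w(\epsilon^*)(g)\,X^{v(\det g)}.$$
Let $f=C^{-1}\mathrm{pr}(f_0)$. Apply $\Lambda$ to the equation $Df=E\,\mathrm{pr}(f_0)$. By \eqref{centre}, \eqref{CisP} and \eqref{eigen}, we get $P\cdot\Lambda(f)=\Lambda(f_0)$.

By Proposition \ref{key} and Lemma \ref{section}, $f$ lifts to a $J$-equivariant map $\tilde f:\tau_B\to\cW^m_B(\pi_1)$. For any $c\in\mathfrak a^{-1}$, the tensor
$$\delta=\vol(J)^{-1}\sum_i\tilde f(\epsilon_i)\otimes c\,w(\epsilon_i^*)$$
is fixed by $J$ and is a $B$-integral datum. It satisfies $P\cdot Z(\delta)=c\Lambda(f_0)$, which is a unit times $c\,w(\epsilon^*)(g)$. Letting $c$, $\epsilon^*$ and $g$ vary gives $B=\mathfrak a^{-1}\mathfrak a\subseteq I_B$.
\end{proof}

\section{The new vector ideal for $\GL_2\times\GL_2$}
We now prove Theorem \ref{C}. The ideal $I^\new_A$ is spanned by the integrals of $\Z$-valued data. The ring $A[\mu_{p^\infty}]$ is a union of finite \'etale extensions of $A$, so it is integrally closed and faithfully flat over $A$. We may therefore assume that $\mu_{p^\infty}\subseteq A$. Write $R=A[X^{\pm1}]$, $I=I_A^\new$ and $a(y)=\diag(y,1)$.

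\subsection{Reduction to the Kirillov model}
Let $\cL(\pi)$ be the $A$-span of the functions $y\mapsto|y|^{-1/2}W_\pi^\new(a(y)g)$ for $g\in G_2$, and let $f^\new_\pi$ be the one with $g=1$. These functions are $A$-valued. Since $f_\pi^\new(1)=1$, the action of $P_2$ and Fourier inversion show that $\cL(\pi)$ contains $\mathcal C=C_c^\infty(F^\times,A)$. Put $[f_1,f_2]=\int_{F^\times}f_1(y)f_2(y)|y|^sd^\times y$. Let $I_0\subseteq I$ be the ideal obtained from the data with $\phi(0)=0$.

\begin{lem}\label{I0}
The $R$-module $P^{-1}I_0$ is generated by the elements $(q-1)[f_1,f_2]$ with $f_i\in\cL(\pi_i)$, together with the pairings $[f_1,f_2]$ in which each $f_i$ is an $F^\times$-translate of $f^\new_{\pi_i}$. In particular $P\in I_0$.
\end{lem}

\begin{proof}
Let $U$ be the group in \eqref{newdata}. Decompose $\phi$ along $U$-orbits, and translate so that the orbit is $e_2U$. This orbit has volume $\vol(U)/\vol(P_2\cap U)$, when the primitive vectors of $\cO^2$ have volume one. So, as in \cite[\S3]{GroA}, $P^{-1}I_0$ is generated by
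$$\vol(V)^{-1}[g_1f^\new_{\pi_1},g_2f^\new_{\pi_2}],\qquad V=P_2\cap g_1K_{\pi_1}g_1^{-1}\cap g_2K_{\pi_2}g_2^{-1}.$$
Up to a power of $p$, $\vol(V)^{-1}$ is the index of the image of $\det V$ in $\mathbf F_q^\times$. This index divides $q-1$, and it equals $1$ if both $g_i$ are diagonal. So all the listed elements belong to $P^{-1}I_0$.

Suppose that the index is less than $q-1$. Then $V$ contains a nontrivial element of order prime to $p$. After translating by $N_2$, which does not change the pairing, this element is $a(\zeta)$ with $\zeta-1\in\cO^\times$. It fixes the lattice $Y=\cO^2g_i^{-1}$, and it fixes the class of $e_2g_i^{-1}$ in $Y/\varpi^cY$, where $c$ is the conductor of $\pi_i$. Hence $Y$ is the sum of its intersections with the two axes, and this class lies on the second axis. This says that $g_iK_{\pi_i}$ contains a diagonal matrix. So the generator is a unit times one of the second kind. Finally, $(q-1)[\mathcal C,\mathcal C]$ generates $R$.
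\end{proof}

Let $I_0^*$ be the ideal obtained from $I_0(\Pi^\vee)$ by substituting $X\mapsto(qX)^{-1}$. The next lemma rests on the functional equation, which is also used for cuspidal pairs in \cite{GroB}.

\begin{lem}\label{dual}
If some $\pi_i$ is ramified, then $I=I_0+I_0^*$.
\end{lem}

\begin{proof}
Put $\widetilde W(g)=W(\left[\begin{smallmatrix}&1\\1&\end{smallmatrix}\right]{}^tg^{-1})$. If $\pi$ has conductor $c$, then ${}^tK_\pi=a(\varpi^c)K_\pi a(\varpi^{-c})$. So $\widetilde W_\pi^\new$ is a scalar multiple of $a(\varpi^c)W^\new_{\pi^\vee}$. Both functions are $A$-valued and take the value $1$, so the scalar lies in $A^\times$. Hence
$$\phi\otimes W_1\otimes W_2\mapsto\hat\phi\otimes\widetilde W_1\otimes\widetilde W_2$$
is a bijection from the new vector data of $\Pi$ to those of $\Pi^\vee$. By \cite[(2.7)]{JPSS83}, the normalized integrals correspond under $X\mapsto(qX)^{-1}$, up to a fixed monomial. On both sides the ideal lies in $R$ and contains a Laurent polynomial with a unit coefficient. So this monomial is a unit of $R$.

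Suppose that $\pi_1$ has conductor $c\ge1$, and translate a given datum so that $g_1=1$. Define $\phi_1$ by $\hat\phi_1=q^c\mathbf 1_{\cO\times(1+\varpi^c\cO)}$. It is $A$-valued and $K_{\pi_1}$-invariant, with $\phi_1(0)=1$ and $\hat\phi_1(0)=0$. Both terms of $\phi=(\phi-\phi(0)\phi_1)+\phi(0)\phi_1$ satisfy \eqref{newdata}. The first contributes to $I_0$ and the second to $I_0^*$.
\end{proof}

\subsection{Germs}
Modulo $R$, the element $(q-1)[f_1,f_2]$ depends only on the germs of $f_1$ and $f_2$ at $0$. For Satake parameters with sum $t$ and product $d$, define $h_j$ by $\sum_jh_jX^j=(1-tX+dX^2)^{-1}$.

\begin{lem}\label{germs}
The module of germs $\cL(\pi)/\mathcal C$ is zero in type \emph{sc}. In the other types it is:
\begin{itemize}
\item $A\chi\nu^{1/2}$ for $\pi=\chi\mathrm{St}$ of type \emph{st}, and $(q+1)A\chi\nu^{1/2}$ in type \emph{st}$'$;
\item $A\chi_1+A\chi_2$ in type \emph{h};
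\item $\{x\gamma_1\chi_1+y\gamma_2\chi_2:x,y\in A,\ x\equiv y\bmod\mathfrak c_\pi\}$ in type \emph{f}, where $\gamma_1=\gamma(\chi_1/\chi_2,1,\psi)$ and $\gamma_2=\gamma(\chi_2/\chi_1,1,\psi)$ are units;
\item the span of the translates of $\chi(y)(h_{v(y)+2}-qd\,h_{v(y)})$ for $\pi=\chi\pi^0$ of type \emph{u}$'$.
\end{itemize}
\end{lem}

\begin{proof}
The cuspidal case is standard. Let $w=\left[\begin{smallmatrix}&1\\-1&\end{smallmatrix}\right]$. The group $N_2$ acts trivially modulo $\mathcal C$. By the Bruhat decomposition, the germs are therefore spanned by the translates of those of $f_\pi^\new$, $wf_\pi^\new$ and $w\mathcal C$. By the previous proof, $wf_\pi^\new$ is a unit times a translate of $\omega_\pi f_{\pi^\vee}^\new$. The first two functions thus contribute $\chi\nu^{1/2}$ in type st, both $\chi_i$ in type h, and nothing in types st$'$, f and u$'$.

The module $\mathcal C$ is spanned by the translates of $f=q^{e-1}\mathbf 1_{1+\varpi^e\cO}$, for large $e$. Let $\{\chi_1,\chi_2\}$ be the cuspidal support of $\pi$. For $\mu$ of conductor at most $e$, the functional equation \cite{JL} gives
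$$\int_{F^\times}(wf)(y)\,(\chi_1\chi_2\mu)^{-1}(y)\,|y|^{1-s}d^\times y=\frac{\gamma(\chi_1\mu,s,\psi)\gamma(\chi_2\mu,s,\psi)}{q-1}.$$
If $\chi_1\ne\chi_2$, the germ of $wf$ is a combination of $\chi_1$ and $\chi_2$. Take $\mu=\chi_2^{-1}$ and $\mu=\chi_1^{-1}$, and compare residues at $s=1$, using $\gamma(1,s,\psi)=(1-q^{-s})/(1-q^{s-1})$. The germ is then
$$q^{-1}(\gamma_1\chi_1+\gamma_2\chi_2).$$
In types h and f the $\gamma_i$ are Gauss sums, up to units, and so they are units. In the Steinberg case $\chi_1/\chi_2=\nu$, so $\gamma_1=-(q+1)/q^2$ and $\gamma_2=0$. In type u$'$, with Satake parameters $\alpha\ne\alpha'$, we have $\gamma_1=(1-\alpha/q\alpha')/(1-\alpha'/\alpha)$, and symmetrically for $\gamma_2$. This gives
$$\gamma_1\alpha^j+\gamma_2\alpha'^j=h_j-h_{j+2}/qd.$$
The resulting formula for the germ extends to $\alpha=\alpha'$, since by Mellin inversion the values of $wf$ are Laurent polynomials in $\alpha$ and $\alpha'$. Taking spans of translates gives the list.
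\end{proof}

\subsection{Case-by-case analysis}
\begin{proof}[Proof of Theorem \ref{C}]
If $P=1$, then $I=R$ by Lemma \ref{I0}. The unlisted pairs with $P\ne1$ are (u,~u), (u,~st), (u,~h), (st,~h), and (h,~h) with $\deg P=1$. In the first case the unramified datum gives $L(\Pi,s)$. In the others $[f_{\pi_1}^\new,f_{\pi_2}^\new]=P^{-1}$. So $I=R$ for all of them.

For the listed pairs we compute $I_0$ from Lemmas \ref{I0} and \ref{germs}, and then apply Lemma \ref{dual}. In rows 3--7 some $f^\new_{\pi_i}$ equals $\mathbf 1_{\cO^\times}$, so the generators of the second kind lie in $R$. If $P$ is quadratic with leading coefficient $e$, then
\begin{equation}\label{quad}
P(\lambda X)-\lambda P(X)=(1-\lambda)(1-\lambda eX^2).
\end{equation}
Pairing a character with a germ of type u$'$ gives, modulo $R$, a series
\begin{equation}\label{upair}
\sum_{j\gg0}(h_{j+2}-qd\,h_j)(cX)^j\equiv(cX)^{-2}\,\frac{1-qdc^2X^2}{1-tcX+dc^2X^2}.
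\end{equation}

\emph{Row 1.} Here $P^{-1}I_0=(1-aX/q)^{-1}R$. So $I_0=(1-aX)$ and $I_0^*=(1-qaX)$.

\emph{Row 2.} Here $P^{-1}I_0$ is generated by $(1-aX)^{-1}$ and $(q-1)(1-bX)^{-1}$. So $I_0=(1-bX,\,(q-1)(1-aX))$, and $I_0^*$ is the same with $qX$ in place of $X$.

\emph{Row 3.} For (sc,~sc) we have $I_0=(P)$. For (h,~f) and (f,~f), a single pair of characters has unramified product, and $I_0=(P,q-1)=(P(X),P(qX))$. For (h,~u$'$) and (f,~u$'$), \eqref{upair} gives $I_0=(P,(q-1)(1-qeX^2))$, which is $(P(X),P(qX))$ by \eqref{quad}. In all these cases, duality interchanges $P(X)$ and $P(qX)$ up to units.

\emph{Row 4.} Here $P$ is linear, $I_0=(P,q^2-1)$ and $I_0^*=(P(q^2X),q^2-1)$.

\emph{Row 5.} Here $e=\omega/q$. For (st$'$,~u$'$), \eqref{upair} gives $I_0=(P,(q^2-1)(1-\omega X^2))$. For (st$'$,~st$'$), we have $P=(1-aX)(1-aX/q)$ and $I_0=(P,(q-1)(q+1)^2(1-aX))$. This has the same form, because $qP=(q+1)(1-aX)-(1-\omega X^2)$. In both cases $I_0^*=(P(q^2X),(q^2-1)(1-q^2\omega X^2))$. By \eqref{quad},
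$$I=(P)+(q^2-1)\,(1-\omega X^2,\ 1-q\omega X^2,\ 1-q^2\omega X^2),$$
which is the stated ideal.

\emph{Row 6.} Write $\pi_1=\chi_1\times\chi_2$ and $\pi_2=\mu_1\times\mu_2$, with $\chi_1\mu_1=\xi_a$ and $\chi_2\mu_2=\xi_b$. Then $\omega=ab$ and $a\equiv b\bmod\mathfrak c$. Let $c$ be the conductor of $\chi_1/\chi_2$. From $\gamma(\eta,s,\psi)\gamma(\eta^{-1},1-s,\psi^{-1})=1$, the product of the two constants $\gamma_1$ is $(a/qb)^c$, and the product of the two constants $\gamma_2$ is $(b/qa)^c$. These units are congruent modulo $\mathfrak c$. So $P^{-1}I_0$ is generated by $1$ and the elements
$$(q-1)\Big(\frac x{1-aX}+\frac y{1-bX}\Big),\qquad x\equiv y\bmod\mathfrak c.$$
Since $2-(a+b)X=P+1-\omega X^2$, we get $I_0=(P)+(q-1)(1-\omega X^2,(1-aX)\mathfrak c)$. The ideal $I_0^*$ is the same with $qX$ in place of $X$. By \eqref{quad}, the sum contains $(q-1)(1-q\omega X^2)$, and hence $(q-1)^2$. Modulo $(q-1)^2$, the generators of $I_0^*$ lie in $I_0$.

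\emph{Row 7.} Let $H=A[T_1,T_2]/(T_i^2-t_iT_i+d_i:i=1,2)$, and let $X$ act on $H$ as $(T_1T_2)^{-1}$. The map
$$\theta:H\to P^{-1}R/R,\qquad T_1^iT_2^k\mapsto\sum_{j\gg0}h_{j+i}(\pi_1^0)\,h_{j+k}(\pi_2^0)\,X^j$$
is $R$-linear. The elements $1,T_1,T_2$ generate $H$ over $R$. Summing the series shows that $P\theta$ sends them to
$$1-\omega X^2,\qquad t_1-d_1t_2X,\qquad t_2-d_2t_1X.$$
The third is $t_2$ times the first minus $d_2X$ times the second. Put $T_i'=d_i/T_i=t_i-T_i$. By Lemma \ref{germs}, the products of germs correspond to the ideal of $H$ generated by
\begin{equation}\label{Q}
(T_1-qT_1')(T_2-qT_2')=(q+1)(T_1T_2+qT_1'T_2')-qt_1t_2=X^{-1}Q.
\end{equation}
Duality preserves $Q$ up to a unit, so
\begin{align*}
I_0&=(P(X))+(q-1)Q\,(1-\omega X^2,\ t_1-d_1t_2X),\\
I_0^*&=(P(qX))+(q-1)Q\,(1-q^2\omega X^2,\ t_2-qd_2t_1X).
\end{align*}
Now $P=1-t_1t_2X+c'X^2-\omega t_1t_2X^3+\omega^2X^4$ for some $c'$, and therefore
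$$P(qX)-q^2P(X)=(1-q)(1-q\omega X^2)\,Q.$$
We conclude as in row 6.
\end{proof}

\begin{cor}\label{cor:principal}
For the pairs in the table of Theorem \ref{C}, the ideal $I_A^\new$ is principal if and only if it is the unit ideal. This happens if and only if the following number is a unit of $A$:
\begin{itemize}
\item $q^{\deg P}-1$ for two cuspidal representations;
\item $q^2-1$ in rows 4 and 5;
\item $(q-1)\prod_i\big((q+1)^2d_i-qt_i^2\big)$ otherwise, where the product runs over the $\pi_i$ of type \emph{u}$'$.
\end{itemize}
\end{cor}

\begin{proof}
The ideal generates $\C[X^{\pm1}]$, so a generator must be a monomial. It divides $P$, so it is a unit. Next, $R/(P)$ is finite free over $A$, so $(P,g)=R$ exactly when the norm of $g$ from $R/(P)$ to $A$ is a unit. Together with the identity $(\alpha-q\alpha')(\alpha'-q\alpha)=(q+1)^2d-qt^2$, this settles rows 1--4. Rows 5 and 6 are immediate. In row 7, $q-1$ must be a unit. The ideal is then $(P,Q)$, and \eqref{Q} gives the values of $Q$ at the four roots of $P$.
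\end{proof}

\section{An application to newforms}
\begin{proof}[Proof of Theorem \ref{D}]
It suffices to show that $\cO_E[1/p]$ is a coefficient ring for $\pi_{f,p}$, where $f=f_i$ has weight $k$. Since $k$ is even, the unitary and cohomological normalizations differ by a rational character. Hence the conjugate of $\pi_{f,p}$ under $\sigma\in\Aut(\C)$ is $\pi_{f^\sigma,p}$, and $\Aut(\C/E)$ fixes $\pi_{f,p}$.

The central character of $\pi_{f,p}$ has finite order. This gives the condition on the cuspidal support when $\pi_{f,p}$ is cuspidal or special. Suppose that $\pi_{f,p}=\chi_1\times\chi_2$, and fix $j\in\{1,2\}$. Twist $f$ by a Dirichlet character which makes $\chi_j$ unramified. Up to a root of unity, $p^{(k-1)/2}\chi_j(p)$ is an inverse root of the Euler polynomial at $p$ of the resulting newform, so it is an algebraic integer. Since $\chi_1\chi_2(p)$ is a root of unity, both $\chi_j(p)$ are units of $\bar\Z[1/p]$.
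\end{proof}

For example, let $p$ be odd, and let $f_1,f_2$ correspond to the twists, by a quadratic character ramified at $p$, of elliptic curves $\mathcal E_1,\mathcal E_2$ with good reduction at $p$. This is row 7, and $(p+1)^2d_i-pt_i^2=\#\mathcal E_i(\mathbf F_{p^2})$. By Corollary \ref{cor:principal}, new vector data give the $L$-factor at $p$ only after inverting $(p-1)\,\#\mathcal E_1(\mathbf F_{p^2})\,\#\mathcal E_2(\mathbf F_{p^2})$. By Theorem \ref{D}, integral data give it over $\Z[1/p]$.

\begin{thebibliography}{JPSS83}
\bibitem[Ber84]{Ber} J. Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par P. Deligne), in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.
\bibitem[BZ77]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'ENS 10 (1977).
\bibitem[BK93]{BK93} C. Bushnell and P. Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Studies 129, 1993.
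\bibitem[BK99]{BK99} C. Bushnell and P. Kutzko, \emph{Semisimple types in $\GL_n$}, Compositio Math. 119 (1999).
\bibitem[CPS17]{CPS} J. Cogdell and I. Piatetski-Shapiro, \emph{Derivatives and $L$-functions for $\GL_n$}, in Representation theory, number theory, and invariant theory, Progr. Math. 323, 2017.
\bibitem[Dat09]{Dat} J.-F. Dat, \emph{Finitude pour les repr\'esentations lisses de groupes $p$-adiques}, J. Inst. Math. Jussieu 8 (2009).
\bibitem[DHKM24]{DHKM} J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss, \emph{Finiteness for Hecke algebras of $p$-adic groups}, J. Amer. Math. Soc. 37 (2024).
\bibitem[Dro25]{Dro} J. Droschl, \emph{The generic extension map and modular standard modules}, arXiv:2503.08475.
\bibitem[Gro25]{GroA} A. Groutides, \emph{Integrality of $\GL_2\times\GL_2$ Rankin-Selberg integrals for ramified representations}, arXiv:2501.16972.
\bibitem[Gro26]{GroB} A. Groutides, \emph{Explicit denominator bounds for primitive Beilinson-Flach Euler systems}, arXiv:2612.05691.
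\bibitem[JL70]{JL} H. Jacquet and R. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, 1970.
\bibitem[JPSS81]{JPSS81} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. 256 (1981).
\bibitem[JPSS83]{JPSS83} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983).
\bibitem[Kar26]{Kar} M. Karameris, \emph{Parahoric spherical Whittaker functions}, arXiv:2610.40021.
\bibitem[KM17]{KM17} R. Kurinczuk and N. Matringe, \emph{Rankin--Selberg local factors modulo $\ell$}, Selecta Math. 23 (2017).
\bibitem[KM19]{KM19} R. Kurinczuk and N. Matringe, \emph{Test vectors for local cuspidal Rankin--Selberg integrals of $\GL(n)$, and reduction modulo $\ell$}, arXiv:1501.07587.
\bibitem[Mat13]{Mat} N. Matringe, \emph{Essential Whittaker functions for $\GL(n)$}, Doc. Math. 18 (2013).
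\bibitem[MM22]{MM} N. Matringe and G. Moss, \emph{The Kirillov model in families}, Monatsh. Math. 198 (2022); arXiv:2005.13484.
\bibitem[Miy14]{Miy} M. Miyauchi, \emph{Whittaker functions associated to newforms for $\GL(n)$ over $p$-adic fields}, J. Math. Soc. Japan 66 (2014).
\bibitem[Mos16]{Moss} G. Moss, \emph{Gamma factors of pairs and a local converse theorem in families}, Int. Math. Res. Not. (2016).
\bibitem[SZ99]{SZ} P. Schneider and E.-W. Zink, \emph{$K$-types for the tempered components of a $p$-adic general linear group}, J. reine angew. Math. 517 (1999).
\bibitem[Vig96]{Vig} M.-F. Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\neq p$}, Progr. Math. 137, 1996.
\bibitem[Zel80]{Zel} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'ENS 13 (1980).
\end{thebibliography}

\end{document}
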